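\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\titleformat*{\section}{\large\bfseries}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}

\newcommand{\ZZ}{\mathbb{Z}}
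\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\begin{center}
\Large\textbf{Avoiding many linear equations at once:\\ compactness for extremal exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}

\begin{abstract}
We prove that finitely many translation-invariant linear equations can be avoided simultaneously at no cost in the exponent, provided that each of them is primitive (for example, of genus one). If each equation has solution-free subsets of $\{1,\ldots,N\}$ of size $N^{\gamma-o(1)}$, then a single set of that size avoids them all. The same holds for systems of equations and over every finite field. It follows that the growth rate of caps in $\FF_q^n$ is that of one three-variable equation, and that for $q\geq3$ no single cap attains it. We also extend the Gargano--K\"orner--Vaccaro theorem from graphs to directed hypergraphs, and deduce that Erd\H{o}s--Simonovits compactness holds for the Tur\'an exponents of hypergraph families that are closed under homomorphisms.
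\end{abstract}

\section{Introduction}

A basic problem in additive combinatorics, first studied systematically by Ruzsa \cite{ruzsa}, asks how large a subset of $[N]=\{1,\ldots,N\}$ can be if it contains only trivial solutions of a translation-invariant linear equation $L$. Write $r(N;L)$ for the maximum size. For $x+y=2z$ we have $r(N;L)=N^{1-o(1)}$ by Behrend's construction \cite{behrend}. For most equations the best known sets are polynomially sparse and are tailored to the coefficients. For example, Hametner and Solymosi \cite{hs} recently found sets of size at least $N^{0.5608}$ for each of
\begin{equation}\label{pair}
3x+y=2z+2w \qquad\text{and}\qquad 8x+y=6z+3w.
\end{equation}
The first construction uses a configuration in $\FF_5^3$, and the second uses one in $\FF_7$.

This paper is about avoiding several equations with one set. The general-purpose way to do this is to intersect random translates, which multiplies the densities. That is harmless for sets of Behrend size, but for the pair \eqref{pair} it leaves only about $N^{0.125}$ elements. Ruzsa's parabola construction \cite{ruzsa} handles both equations with $N^{1/2-o(1)}$ elements, but it gives up the gain over $1/2$. Is some loss in the exponent unavoidable?

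Our main result is that there is no loss. For any primitive equations $L_1,\ldots,L_k$,
\begin{equation}\label{maineq}
r(N;L_1,\ldots,L_k)=N^{-o(1)}\min_j r(N;L_j).
\end{equation}
Primitive means that the trivial solutions come from a single way of grouping the variables (Definition~\ref{defprim}). This includes every equation of genus one, where the trivial solutions are the constant ones. We do not need to know the exponents on the right of \eqref{maineq}, and the sets that attain them may be arbitrary.

Equation \eqref{maineq} is an additive analogue, for exponents, of the compactness problem of Erd\H{o}s and Simonovits \cite{es}. They asked whether the Tur\'an number of a finite family of graphs is governed by a single member. We are not aware of an earlier treatment of the additive question, although special cases are familiar. The best known one is the cap problem: a subset of $\FF_q^n$ has no three collinear points precisely when it avoids $q-2$ equations of genus one.

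The proof has two steps. A random linear change of coordinates turns a large part of each solution-free set into the graph of a function $h_j$, which we regard as a checksum. Storing all $k$ checksums would add up their costs. Instead we take a large array of points and store only one sum of the $k$ checksums, each shifted in its own direction. Given a nontrivial solution of $L_j$, we look at an extreme position of the array where it is nontrivial. Next to that position the other checksums cancel, and $h_j$ detects the solution.

The closest earlier work comes from zero-error information theory. Gargano, K\"orner and Vaccaro \cite{gkv} showed that, within a fixed type, the capacity of a finite family of directed graphs is the least of the individual capacities, and Simonyi \cite{simonyi} proved a version for colourings. The idea of linking consecutive blocks and examining an extreme block in which two words differ is theirs. Kong, Shangguan and Wang \cite{ksw} recently used a related device, a cubic term delayed by one coordinate, to exclude triangles and grids from the same triple system. What we add is a form of the argument that works for any number of variables, and a linear form that allows trivial solutions which are not constant.

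Our second result extends the theorem of \cite{gkv} to directed hypergraphs. Applied to the complete $r$-partite $r$-graph, it gives a compactness theorem for Tur\'an exponents.

We first collect definitions and known results, and then state our theorems and the questions that they leave open.

\subsection{Preliminaries}

Let $R$ be $\ZZ$ or a finite field $\FF_q$. A \emph{system} over $R$ is a matrix $L\in R^{t\times s}$ in which every row sums to zero. An \emph{equation} is a system with $t=1$. For an $R$-module $G$, a \emph{solution} is a tuple $x\in G^s$ with $Lx=0$. The solutions form a module, which contains the constant tuples.

\begin{definition}[\cite{ruzsa,hs}]\label{defprim}
A partition of $[s]$ is \emph{admissible} for $L$ if every row of $L$ sums to zero over every block. A solution is \emph{trivial} if the partition of $[s]$ into classes of equal entries is admissible. We say that $L$ is \emph{primitive} if some admissible partition $\cT_L$ refines all admissible partitions. It has \emph{genus one} if the partition with one block is the only admissible one.
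\end{definition}

Any coarsening of an admissible partition is admissible. Hence, for primitive $L$,
\begin{equation}\label{trivial}
x \text{ is a trivial solution}\iff x\text{ is constant on each block of }\cT_L.
\end{equation}

\begin{example}
Both equations in \eqref{pair} have genus one. So does the system over $\ZZ$ that defines arithmetic progressions of any given length. The equation $x_1-x_2+3x_3+3x_4-6x_5=0$ is primitive, with blocks $\{1,2\}$ and $\{3,4,5\}$. The Sidon equation $x_1+x_2=x_3+x_4$ is not primitive.
\end{example}

\begin{definition}
A set $A\subseteq G$ is \emph{$L$-free} if every solution in $A^s$ is trivial. For a family $\cL$ of systems, $A$ is \emph{$\cL$-free} if it is $L$-free for all $L\in\cL$. We write $r(N;\cL)$ and $r_q(n;\cL)$ for the largest size of an $\cL$-free subset of $[N]$ and of $\FF_q^n$. For a finite family of primitive systems, the \emph{exponents} are
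\[
\gamma(\cL)\coloneqq\lim_{N\to\infty}\frac{\log r(N;\cL)}{\log N},\qquad
\gamma_q(\cL)\coloneqq\lim_{n\to\infty}\frac{\log_q r_q(n;\cL)}{n}.
\]
\end{definition}

Translations and invertible linear maps preserve $\cL$-freeness. By \eqref{trivial}, so do Cartesian products when the systems are primitive. Fekete's lemma therefore shows that the second limit exists and is a supremum. The existence of the first limit is proved along with Theorem~\ref{integers}.

We will combine our theorems with two recent results on single equations.

\begin{theorem}[Hametner--Solymosi \cite{hs}]\label{hsthm}
The following hold over $\ZZ$.
\begin{enumerate}
\item The equations in \eqref{pair} have exponents at least $\log15/(3\log5)>0.5608$ and $\log_73>0.5645$, respectively.
\item If $a,b,c,d$ are positive, $a+b=c+d$ and $abcd$ is not a square, then $ax+by=cz+dw$ has exponent greater than $1/2$.
\item A primitive equation with $s\geq3$ nonzero coefficients has exponent greater than $1/(s-1)$.
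\end{enumerate}
\end{theorem}

\begin{theorem}[Hametner--Tyrrell {\cite[Corollary 1.4]{ht}}]\label{htthm}
Let $L$ be an equation of genus one over $\FF_q$ in at least three variables. Then $|A|<q^{\gamma_q(L)n}$ for every $n\geq1$ and every $L$-free set $A\subseteq\FF_q^n$.
\end{theorem}

We now turn to the setting without linear structure.

\begin{definition}
A \emph{pattern} on a finite nonempty set $V$ is a set $E\subseteq V^s$ that contains all constant tuples. Its power $E^n$ consists of the $s$-tuples of words in $V^n$ that lie in $E$ in every coordinate. For a family $\cE$ of patterns, a set $A\subseteq V^n$ is \emph{$\cE$-free} if, for each $E\in\cE$, every tuple of $E^n$ with entries in $A$ is constant. For $U\subseteq V^n$, let $\alpha(U;\cE)$ be the largest size of an $\cE$-free subset of $U$. The \emph{capacity} of $\cE$ is
\[
\Theta(\cE)\coloneqq\lim_{n\to\infty}\alpha(V^n;\cE)^{1/n}=\sup_n\alpha(V^n;\cE)^{1/n}.
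\]
We call $\cE$ \emph{transitive} if some transitive group of permutations of $V$ preserves each of its patterns.
\end{definition}

The limit is again a supremum because products of free sets are free. For one pattern, $\Theta$ is the Shannon capacity of a directed hypergraph, as in \cite{cftz}. A \emph{type class} in $V^n$ is an orbit under permutations of the $n$ coordinates. There are at most $(n+1)^{|V|}$ of them.

Finally, we recall Tur\'an numbers. All forbidden $r$-graphs are assumed to have at least two edges and no isolated vertices. We write $\ex(N,\cF)$ for the largest number of edges in an $r$-graph on $N$ vertices that contains no member of $\cF$. A homomorphism of $r$-graphs is a map on vertices that sends every edge onto an edge.

\begin{definition}
A family $\cF$ of $r$-graphs is \emph{closed} if every homomorphic image of a member of $\cF$ either has exactly one edge or contains a member of $\cF$.
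\end{definition}

For closed $\cF$, an $r$-graph $H$ contains no member of $\cF$ if and only if every homomorphism from a member of $\cF$ to $H$ sends all edges to the same edge.

\begin{example}
For any $F$, the homomorphic images of $F$ with at least two edges form a closed family. The family consisting of two triples that share two vertices is closed, and it stays closed when the loose triangle is added. The latter family gives the $(6,3)$-problem of Ruzsa and Szemer\'edi \cite{rs}.
\end{example}

\subsection{Our results}

We address the following compactness problem.

\begin{problem}\label{prob}
Is the exponent of a finite family of systems equal to the least exponent of one of its members?
\end{problem}

For $\cL=\{L_1,\ldots,L_k\}$, intersecting random translates gives the first of the two easy bounds
\[
1-\sum_{j=1}^k\bigl(1-\gamma(L_j)\bigr)\leq\gamma(\cL)\leq\min_j\gamma(L_j).
\]
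We settle Problem~\ref{prob} for primitive systems by showing that the upper bound is the truth.

\begin{theorem}\label{fields}
Let $\cL=\{L_1,\ldots,L_k\}$ be a family of primitive systems over $\FF_q$. Then $\gamma_q(\cL)=\min_j\gamma_q(L_j)$.
\end{theorem}

\begin{theorem}\label{integers}
Let $\cL=\{L_1,\ldots,L_k\}$ be a family of primitive systems over $\ZZ$. Then $\gamma(\cL)=\min_j\gamma(L_j)$.
\end{theorem}

Thus every lower bound for single primitive equations becomes a simultaneous bound. For instance, Theorem~\ref{hsthm} immediately gives the following.

\begin{corollary}
For large $N$, one subset of $[N]$ of size at least $N^{0.5608}$ avoids both equations in \eqref{pair}. Every finite family of equations as in Theorem~\ref{hsthm}(2) has exponent greater than $1/2$. Every finite family of primitive equations with $s\geq3$ nonzero coefficients each has exponent greater than $1/(s-1)$.
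\end{corollary}

A \emph{cap} is a subset of $\FF_q^n$ with no three distinct collinear points. Let $\mu(q)$ be the limit of $\frac1n\log_q$ of the size of the largest cap. Constructions of caps, such as the product constructions of Edel \cite{edel} and the digit sets of Elsholtz and Lipnik \cite{el}, exclude all ratios in which one point can divide a segment. Theorem~\ref{fields} shows that the ratios may be treated one at a time.

\begin{corollary}\label{caps}
Let $q\geq3$, and let $L_\lambda$ be the equation $(1-\lambda)x+\lambda y=z$. Then
\[
\mu(q)=\min_{\lambda\in\FF_q\setminus\{0,1\}}\gamma_q(L_\lambda).
\]
Moreover, every cap $A\subseteq\FF_q^n$ with $n\geq1$ satisfies $|A|<q^{\mu(q)n}$.
\end{corollary}

So taking powers of a fixed cap is never asymptotically optimal. For $q=3$ this was proved in \cite{ht}, in answer to a question of Eberhard and Tyrrell.

Our second main result concerns patterns. When all patterns have $s=2$, it is the theorem of \cite{gkv}, stated for complementary graphs.

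\begin{theorem}\label{capacity}
Let $\cE_1,\ldots,\cE_k$ be families of patterns on $V$, and let $\cE$ be their union. Then
\[
\Theta(\cE)=\lim_{n\to\infty}\max_T\min_j\alpha(T;\cE_j)^{1/n},
\]
where $T$ runs over the type classes in $V^n$. If each $\cE_j$ is transitive, then $\Theta(\cE)=\min_j\Theta(\cE_j)$.
\end{theorem}

\begin{corollary}\label{turan}
For every closed family $\cF$ of $r$-graphs, the limit
\[
\tau(\cF)\coloneqq\lim_{N\to\infty}\frac{\log\ex(N,\cF)}{\log N}
\]
exists. If $\cF_1,\ldots,\cF_k$ are closed, then $\tau(\cF_1\cup\cdots\cup\cF_k)=\min_j\tau(\cF_j)$.
\end{corollary}

\begin{remark}
Closedness cannot be dropped. Forbidding two disjoint triples allows order $N^2$ edges, and so does forbidding two triples that share two vertices. If both are forbidden, then all degrees are at most $N/2$ and every edge meets a fixed edge, so there are at most $3N/2$ edges.
\end{remark}

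\subsection{Questions}

Our method does not settle Problem~\ref{prob} for systems that are not primitive. A tuple can then be a trivial solution in every coordinate, for different reasons in different coordinates, without being trivial. The first case is the following.

\begin{question}
Let $L$ be an equation of genus one with $\gamma(L)\geq1/2$. Are there $L$-free Sidon subsets of $[N]$ of size $N^{1/2-o(1)}$?
\end{question}

Our second question concerns the error term in \eqref{maineq}, which we have not tried to optimise.

\begin{question}
For a fixed family of equations of genus one, how large can $\min_j r(N;L_j)/r(N;\cL)$ be? Can it be unbounded?
\end{question}

Corollary~\ref{caps} says that one ratio determines $\mu(q)$, but it does not say which.

\begin{question}
For which $\lambda\in\FF_q$ is $\gamma_q(L_\lambda)$ smallest?
\end{question}

\subsection{Outline}

Section~\ref{seclinear} introduces the superposition of checksums and proves Theorems~\ref{fields} and~\ref{integers} and Corollary~\ref{caps}. Section~\ref{secpatterns} superposes colourings in the same way and proves Theorem~\ref{capacity} and Corollary~\ref{turan}.

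\section{Lower bound on the exponent of a family of linear systems}\label{seclinear}

We first fix the array of positions and write solution-free sets as graphs of functions. We then superpose these functions, which proves the theorem over finite fields. The integer case follows by working modulo a large prime.

\subsection{Preliminaries}

\begin{notation}\label{grid}
Fix $k,m\geq1$. Put
\[
I\coloneqq[m]^2,\qquad J\coloneqq[m+k^2]^2,\qquad e_j\coloneqq(j,j^2)\quad\text{for }j\in[k].
\]
We call the elements of $I$ \emph{positions}. Note that $I+e_j\subseteq J$ for every $j$, and that $|J|/|I|\to1$ as $m\to\infty$.
\end{notation}

The shifts $e_j$ are in convex position, which we use in the following form.

\begin{lemma}\label{extreme}
For every nonempty $S\subseteq I$ and every $j\in[k]$, there is a $u\in S$ such that $u+e_j-e_i\notin S$ for all $i\in[k]\setminus\{j\}$.
\end{lemma}
\begin{proof}
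Let $f(a,b)=b-2ja$, and let $u$ minimise $f$ on $S$. For $i\neq j$ we have $f(u+e_j-e_i)=f(u)-(i-j)^2<f(u)$.
\end{proof}

The next lemma is a standard application of random linear hashing.

\begin{lemma}\label{graph}
Let $L$ be a system over $\FF_q$, and let $A\subseteq\FF_q^n$ be $L$-free with $|A|\geq q^d$, where $d\geq0$ is an integer. Then there are a set $B\subseteq\FF_q^d$ with $|B|\geq q^d/2$ and a function $h\colon B\to\FF_q^{n-d}$ whose graph $\{(b,h(b))\mid b\in B\}$ is $L$-free.
\end{lemma}
\begin{proof}
We may assume that $|A|=q^d$. Choose $g\in\mathrm{GL}_n(\FF_q)$ uniformly at random, and let $\pi$ be the projection onto the first $d$ coordinates. For distinct $a,a'\in A$, the vector $g(a-a')$ is uniform among the nonzero vectors. Hence $\pi ga=\pi ga'$ with probability $(q^{n-d}-1)/(q^n-1)\leq q^{-d}$.

So for some $g$, the number of ordered pairs $(a,a')\in A^2$ with $\pi ga=\pi ga'$ is at most $|A|+|A|^2q^{-d}=2q^d$. By the Cauchy--Schwarz inequality, $B\coloneqq\pi gA$ has at least $|A|^2/(2q^d)=q^d/2$ elements. Choosing one point of $gA$ above each $b\in B$ defines $h$. Its graph is a subset of the $L$-free set $gA$.
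\end{proof}

\subsection{Superposition procedure}

We use Notation~\ref{grid}.

\begin{proposition}\label{superpose}
Let $L_1,\ldots,L_k$ be primitive systems over $R$, let $G$ and $H$ be $R$-modules, and let $B\subseteq G$. Suppose that, for each $j$, the graph of $h_j\colon B\to H$ is $L_j$-free. For $x\in B^I$ define $y(x)\in H^J$ by
\[
y(x)_v\coloneqq\sum_{\substack{i\in[k]:\\ v-e_i\in I}}h_i(x_{v-e_i}),\qquad v\in J.
\]
Then $X\coloneqq\{(x,y(x))\mid x\in B^I\}\subseteq G^I\times H^J$ is $L_j$-free for every $j$.
\end{proposition}
\begin{proof}
Fix $j$, and suppose that $(x^1,y(x^1)),\ldots,(x^s,y(x^s))$ form a solution of $L_j$. For a position $u$, write
\[
\mathbf{x}_u\coloneqq(x^1_u,\ldots,x^s_u),\qquad h_i(\mathbf{x}_u)\coloneqq(h_i(x^1_u),\ldots,h_i(x^s_u)).
\]
Each $\mathbf{x}_u$ is a solution of $L_j$. Let $S$ be the set of positions $u$ at which it is nontrivial. If $S$ is empty, then by \eqref{trivial} the tuple $(x^1,\ldots,x^s)$ is constant on the blocks of $\cT_{L_j}$, and the solution we started with is trivial.

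Suppose that $S$ is nonempty. Take $u\in S$ as in Lemma~\ref{extreme}, and put $v=u+e_j$. Coordinate $v$ of our solution shows that
\begin{equation}\label{coordinate}
h_j(\mathbf{x}_u)+\sum_{\substack{i\neq j:\\ v-e_i\in I}}h_i(\mathbf{x}_{v-e_i})
\end{equation}
is a solution of $L_j$. For $i\neq j$ we have $v-e_i\notin S$. So if $v-e_i\in I$, then $\mathbf{x}_{v-e_i}$ is constant on the blocks of $\cT_{L_j}$. The same is then true of $h_i(\mathbf{x}_{v-e_i})$, which is therefore a solution of $L_j$.

Subtracting these terms from \eqref{coordinate}, we find that $h_j(\mathbf{x}_u)$ is a solution of $L_j$. Hence the points $(x^1_u,h_j(x^1_u)),\ldots,(x^s_u,h_j(x^s_u))$ form a solution in the graph of $h_j$. This solution is trivial, so $\mathbf{x}_u$ is constant on the blocks of $\cT_{L_j}$. This contradicts $u\in S$.
\end{proof}

\subsection{Proof of Theorem~\ref{fields}}

\begin{customtheorem}{\ref{fields}}[Repeated]
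Let $\cL=\{L_1,\ldots,L_k\}$ be a family of primitive systems over $\FF_q$. Then $\gamma_q(\cL)=\min_j\gamma_q(L_j)$.
\end{customtheorem}

\begin{proof}
Only the lower bound needs proof. Let $d$ be the largest integer such that $r_q(n;L_j)\geq q^d$ for all $j$. Then $d/n\to\min_j\gamma_q(L_j)$ as $n\to\infty$.

By Lemma~\ref{graph}, for each $j$ there are a set $B_j\subseteq\FF_q^d$ of density at least $1/2$ and a function $B_j\to\FF_q^{n-d}$ with an $L_j$-free graph. Choose $t_1,\ldots,t_k\in\FF_q^d$ independently and uniformly at random. The expected size of
\[
B\coloneqq\bigcap_{j=1}^k(B_j+t_j)
\]
is at least $2^{-k}q^d$, and we fix a choice that attains this. Translating the $j$th graph by $(t_j,0)$ and restricting it to $B$ gives a function $h_j\colon B\to\FF_q^{n-d}$ with an $L_j$-free graph.

Proposition~\ref{superpose} now gives an $\cL$-free set of size $|B|^{|I|}$ in a space of dimension $d|I|+(n-d)|J|\leq n|J|$. Thus, for every $m\geq1$,
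\[
r_q\bigl(n(m+k^2)^2;\cL\bigr)\geq\bigl(2^{-k}q^d\bigr)^{m^2},
\]
and consequently
\[
\gamma_q(\cL)\geq\frac{m^2}{(m+k^2)^2}\cdot\frac{d-k\log_q2}{n}.
\]
Letting $m\to\infty$ and then $n\to\infty$ finishes the proof.
\end{proof}

\paragraph{Summary.} For two equations, one row of positions already shows the mechanism. To a word $(x_1,\ldots,x_m)\in B^m$ we append the $m+1$ symbols
\[
h_1(x_1),\quad h_1(x_2)+h_2(x_1),\quad\ldots,\quad h_1(x_m)+h_2(x_{m-1}),\quad h_2(x_m).
\]
A solution of $L_1$ is detected at the first position where it is nontrivial, because the term $h_2$ next to it comes from a trivial position. A solution of $L_2$ is detected at the last such position. Two checksums of length $m$ are stored in $m+1$ symbols. A planar array has room for any number of extreme directions.

\subsection{Proof of Theorem~\ref{integers}}

Let $\cL$ be a finite family of primitive systems over $\ZZ$. Let $c\geq2$ be an integer that bounds the sum of the absolute values in every row of every member of $\cL$. For a prime $p>c$, a sum of entries of a row vanishes modulo $p$ only if it vanishes in $\ZZ$. So each $L\in\cL$ remains primitive over $\FF_p$, with the same partition $\cT_L$.

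The second part of the next lemma is \cite[Lemma 2]{hs}, adapted to families of systems. We include the proof.

\begin{lemma}\label{transfer}
Let $p>c$ be prime.
\begin{enumerate}
\item If $p\geq cM$, then $\gamma_p(\cL)\geq\log r(M;\cL)/\log p$.
\item $\displaystyle\liminf_{N\to\infty}\log r(N;\cL)/\log N\geq\gamma_p(\cL)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On tuples from $\{0,\ldots,M-1\}$, every row takes values of absolute value at most $c(M-1)<p$. Hence an $\cL$-free subset of this interval stays $\cL$-free modulo $p$. This proves the first part.

For the second part, let $A\subseteq\FF_p^n$ be $\cL$-free, and represent its elements by vectors in $\{0,\ldots,p-1\}^n$. For $d\geq1$ put
\[
Y\coloneqq\Bigl\{\sum_{l=0}^{d-1}p^la_l\Bigm| a_0,\ldots,a_{d-1}\in A\Bigr\}\subseteq\{0,\ldots,p^d-1\}^n,
\]
so that $|Y|=|A|^d$. We claim that $Y$ is $\cL$-free. Suppose that some $L\in\cL$ has a nontrivial solution in $Y$. Let $l$ be least such that the tuple of $l$th digits is not constant on the blocks of $\cT_L$. The tuples of lower digits are solutions over $\ZZ$. Subtracting their contribution and dividing by $p^l$ shows that the tuple of $l$th digits is a solution modulo $p$. It is a nontrivial solution in $A$, a contradiction.

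Now map $y\in Y$ to $\sum_{i=1}^n y_i(cp^d)^{i-1}$. This map is injective. In each coordinate, every row takes values of absolute value less than $cp^d$, so a tuple of images is a solution only if the original tuple is one. Therefore $r((cp^d)^n;\cL)\geq|A|^d$. For large $N$, take $d$ maximal with $(cp^d)^n\leq N$. This shows that the lower limit is at least $\frac1n\log_p|A|$, and we take the supremum over $A$ and $n$.
\end{proof}

\begin{customtheorem}{\ref{integers}}[Repeated]
Let $\cL=\{L_1,\ldots,L_k\}$ be a family of primitive systems over $\ZZ$. Then $\gamma(\cL)=\min_j\gamma(L_j)$.
\end{customtheorem}

\begin{proof}
Let $M\geq2$. By Bertrand's postulate there is a prime $p$ with $cM\leq p\leq2cM$. Lemma~\ref{transfer} and Theorem~\ref{fields} give
\begin{equation}\label{chain}
\liminf_{N\to\infty}\frac{\log r(N;\cL)}{\log N}\geq\gamma_p(\cL)=\min_j\gamma_p(L_j)\geq\min_j\frac{\log r(M;L_j)}{\log(2cM)}.
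\end{equation}
Apply \eqref{chain} to a single system $L_j$ and take the upper limit as $M\to\infty$. This shows that the limit defining $\gamma(L_j)$ exists.

For the whole family, letting $M\to\infty$ in \eqref{chain} shows that the lower limit is at least $\min_j\gamma(L_j)$. The upper limit is at most this minimum, since $r(N;\cL)\leq r(N;L_j)$ for all $j$.
\end{proof}

\subsection{Applications of Theorem~\ref{fields}}

We first extend Theorem~\ref{htthm} from one equation to any finite family.

\begin{corollary}\label{strict}
Let $\cL$ be a nonempty finite family of equations of genus one over $\FF_q$, each in at least three variables. Then $|A|<q^{\gamma_q(\cL)n}$ for every $n\geq1$ and every $\cL$-free set $A\subseteq\FF_q^n$.
\end{corollary}
\begin{proof}
By Theorem~\ref{fields}, some $L\in\cL$ has $\gamma_q(L)=\gamma_q(\cL)$. The set $A$ is $L$-free, so Theorem~\ref{htthm} applies.
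\end{proof}

\begin{proof}[Proof of Corollary~\ref{caps}]
For $\lambda\notin\{0,1\}$, the three coefficients of $L_\lambda$ are nonzero, so $L_\lambda$ has genus one. A nonconstant solution consists of three distinct collinear points. Conversely, any three distinct collinear points solve one of these equations. So the caps are exactly the sets that are free of all $L_\lambda$. Now apply Theorem~\ref{fields} and Corollary~\ref{strict}.
\end{proof}

\section{Lower bound on the capacity of a family of patterns}\label{secpatterns}

Without linear structure, a free set cannot be written as the graph of a checksum. We replace the checksum by a colouring whose classes are free, and superpose the colourings. We then prove Theorem~\ref{capacity} and apply it to Tur\'an numbers.

\subsection{Preliminaries}

The following covering argument is standard.

\begin{lemma}\label{cover}
Let a finite group act transitively on a finite set $U$, and let $A\subseteq U$ satisfy $|A|\geq a\geq1$. Then $U$ is covered by
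\[
C\coloneqq\Bigl\lfloor\frac{|U|}{a}\ln|U|\Bigr\rfloor+1\leq\frac{|U|}{a}\bigl(1+\ln|U|\bigr)
\]
images of $A$.
\end{lemma}
\begin{proof}
For $C$ independent random images, the expected number of uncovered points is at most $|U|\exp(-Ca/|U|)<1$.
\end{proof}

We again use Notation~\ref{grid}.

\begin{lemma}\label{colour}
Let $\chi_1,\ldots,\chi_k\colon U\to\ZZ/C\ZZ$ be colourings. Define a colouring $\chi\colon U^I\to(\ZZ/C\ZZ)^J$ by
\[
\chi(x)_v\coloneqq\sum_{\substack{i\in[k]:\\ v-e_i\in I}}\chi_i(x_{v-e_i}).
\]
Suppose that $x^1,\ldots,x^s\in U^I$ have the same colour and are not all equal. Then for every $j\in[k]$ there is a position $u$ such that $x^1_u,\ldots,x^s_u$ have the same colour under $\chi_j$ and are not all equal.
\end{lemma}
\begin{proof}
Let $S$ be the nonempty set of positions at which the words are not all equal. Take $u\in S$ as in Lemma~\ref{extreme}, and put $v=u+e_j$. In the sum defining $\chi(x^l)_v$, the terms with $i\neq j$ come from positions outside $S$, so they do not depend on $l$. Neither does the whole sum. Hence $\chi_j(x^l_u)$ does not depend on $l$.
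\end{proof}

\subsection{Proof of Theorem~\ref{capacity}}

Throughout this subsection, $\cE=\cE_1\cup\cdots\cup\cE_k$. Both parts of the theorem follow from one estimate.

\begin{proposition}\label{key}
Let $U\subseteq V^n$ be nonempty. Suppose that, for each $j$, some transitive group of permutations of $U$ maps $\cE_j$-free sets to $\cE_j$-free sets. Then
\[
\Theta(\cE)^n\geq\frac{\min_j\alpha(U;\cE_j)}{1+\ln|U|}.
\]
\end{proposition}
\begin{proof}
Put $a=\min_j\alpha(U;\cE_j)$, and let $C$ be as in Lemma~\ref{cover}. That lemma gives, for each $j$, a colouring $\chi_j\colon U\to\ZZ/C\ZZ$ whose classes are $\cE_j$-free. Form $\chi$ as in Lemma~\ref{colour}, and view $U^I$ as a subset of $V^{n|I|}$.

Every class of $\chi$ is $\cE$-free. Indeed, suppose that one class contains a nonconstant tuple of $E^{n|I|}$ with $E\in\cE_j$. At every position this tuple restricts to a tuple of $E^n$. By Lemma~\ref{colour}, one of these restrictions is nonconstant and lies in a single class of $\chi_j$, which is impossible.

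The largest class has at least $|U|^{|I|}/C^{|J|}$ elements. Therefore
\[
\Theta(\cE)^n\geq|U|/C^{|J|/|I|}.
\]
Letting $m\to\infty$ gives $\Theta(\cE)^n\geq|U|/C\geq a/(1+\ln|U|)$.
\end{proof}

\begin{customtheorem}{\ref{capacity}}[Repeated]
We have
\[
\Theta(\cE)=\lim_{n\to\infty}\max_T\min_j\alpha(T;\cE_j)^{1/n},
\]
where $T$ runs over the type classes in $V^n$. If each $\cE_j$ is transitive, then $\Theta(\cE)=\min_j\Theta(\cE_j)$.
\end{customtheorem}

\begin{proof}
Put $\beta_n\coloneqq\max_T\min_j\alpha(T;\cE_j)$. Splitting an $\cE$-free set into type classes gives
\[
\alpha(V^n;\cE)\leq(n+1)^{|V|}\beta_n.
\]
Permutations of the coordinates preserve every $E^n$ and act transitively on each type class. So Proposition~\ref{key} with $U=T$ gives
\[
\beta_n\leq(1+n\ln|V|)\,\Theta(\cE)^n.
\]
Taking $n$th roots in both inequalities proves the first statement.

Now suppose that a transitive group $\Gamma_j$ preserves each pattern in $\cE_j$. Then $\Gamma_j^n$ acts transitively on $V^n$ and preserves $\cE_j$-freeness. Apply Proposition~\ref{key} with $U=V^n$, take $n$th roots and let $n\to\infty$. This gives $\Theta(\cE)\geq\min_j\Theta(\cE_j)$. The reverse inequality is clear.
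\end{proof}

\subsection{Applications of Theorem~\ref{capacity}}

We finish by expressing the Tur\'an exponent of a closed family as the capacity of a transitive family of patterns.

\begin{proof}[Proof of Corollary~\ref{turan}]
Let $V=\FF_2^r$. Let $F\in\cF$ have edges $f_1,\ldots,f_s$, and let $\rho\colon V(F)\to[r]$ be a map that is bijective on every edge. For a map $\varphi\colon V(F)\to\FF_2$ and an edge $f$, let $\varphi(f)\in V$ be the vector whose $i$th entry is the value of $\varphi$ at the vertex of $f$ with label $i$. Define
\[
E_{F,\rho}\coloneqq\{(\varphi(f_1),\ldots,\varphi(f_s))\mid\varphi\colon V(F)\to\FF_2\}.
\]
This set contains the constant tuples and is invariant under the translations of $V$. Hence the family $\cE(\cF)$ of all the $E_{F,\rho}$ is a transitive family of patterns.

Identify a set $A\subseteq V^n=(\FF_2^n)^r$ with an $r$-partite $r$-graph whose parts are $r$ copies of $\FF_2^n$. A homomorphism from $F$ to this $r$-graph consists of a labelling $\rho$ and a map $\varphi\colon V(F)\to\FF_2^n$ such that $\varphi(f_l)\in A$ for all $l$. So the homomorphisms correspond to the tuples of the powers $E_{F,\rho}^n$ with entries in $A$. Such a tuple is constant exactly when all edges have the same image. Since $\cF$ is closed, $A$ is $\cE(\cF)$-free if and only if it contains no member of $\cF$.

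Every $r$-graph has an $r$-partite subgraph with at least an $r!/r^r$ fraction of its edges. Therefore, whenever $r2^{n}\leq N\leq2^{n'}$,
\[
\alpha\bigl(V^n;\cE(\cF)\bigr)\leq\ex(N,\cF)\leq\frac{r^r}{r!}\,\alpha\bigl(V^{n'};\cE(\cF)\bigr).
\]
We may take both $n$ and $n'$ equal to $\log_2N+O_r(1)$. It follows that $\tau(\cF)$ exists and equals $\log_2\Theta(\cE(\cF))$.

Finally, a union of closed families is closed, and
\[
\cE(\cF_1\cup\cdots\cup\cF_k)=\cE(\cF_1)\cup\cdots\cup\cE(\cF_k).
\]
The transitive case of Theorem~\ref{capacity} completes the proof.
\end{proof}

\end{document}
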